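\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\rII{\mathrm{II}}
\newcommand\rIV{\mathrm{IV}}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\bA{\mathbb A}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\et{\mathrm{\acute et}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Good reduction of K3 surfaces of product type]
{A short proof of the good reduction criterion for K3 surfaces
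with a Shioda--Inose structure of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto stated a N\'eron--Ogg--Shafarevich criterion for K3 surfaces with a
Shioda--Inose structure of product type. We give a short proof by applying
Cardano's formula to the Weierstrass equation. The smooth model is an algebraic
space. This is unavoidable: we show by an example that the original statement,
which asks for a scheme, is false. We also prove the original statement for every
surface which has a smooth proper scheme model over some finite extension.
\end{abstract}

\maketitle

\section*{Introduction}

Good reduction of an abelian variety can be read off from its $l$-adic cohomology.
Ito carried this criterion over to Kummer surfaces, and Matsumoto \cite{Mat12}
turned to K3 surfaces $Y$ with a \emph{Shioda--Inose structure of product type}.
This condition means that, over an algebraic closure, $Y$ has an elliptic
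fibration with a section and two fibers of type $\rII^*$.
The purpose of this paper is to treat these surfaces directly.

Throughout, $K$ is a complete discrete valuation field with valuation ring $\cO_K$,
inertia group $I_K$, and perfect residue field $k$ of characteristic $p \neq 2,3$.
A \emph{good model} of a surface over $K$ is a smooth proper algebraic space over
$\cO_K$ with that surface as generic fiber.

\begin{theorem} \label{thm:main}
Let $Y$ be a K3 surface over $K$ with a Shioda--Inose structure of product type.
Suppose that $H^2_\et(Y_{\overline K},\bQ_l)$ is unramified for a prime $l \neq p$.
\begin{enumerate}
\item[(a)] There is a finite separable extension $K'/K$ of ramification index
$1$, $2$, $3$, $4$ or $6$ such that $Y_{K'}$ has a good model.
\item[(b)] If $Y$ has a good model which is a scheme over some finite extension of
$K$, then in {\rm (a)} we can choose $K'$ and the model so that the model is a scheme.
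\end{enumerate}
\end{theorem}

The hypotheses and the ramification indices are those of \cite[Theorem 0.1]{Mat12},
and the purely inseparable extension allowed there is not needed.
There is one other difference: that theorem asserts that the model can
\emph{always} be taken to be a scheme.\footnote{All references to \cite{Mat12} are
to the arXiv version of February 2012.}
We do not prove this assertion, because it is false.

\begin{theorem} \label{thm:example}
Let $p \geq 5$, and let $Y$ be the elliptic K3 surface over $\bQ_p$ defined by
\[
 y^2 = x^3 + \frac{(t+1)^2 - p^3 (t-1)^2}{4t}.
\]
Then $Y$ satisfies the hypotheses of Theorem~\ref{thm:main} for every $l \neq p$.
There is no finite extension $L/\bQ_p$ for which $Y_L$ is the generic fiber of a
smooth proper $\cO_L$-scheme.
\end{theorem}

Thus Theorem~\ref{thm:main}~(a) is Matsumoto's theorem with the definition of good
reduction used in later work \cite{LM,CLL}, and (b) gives his literal conclusion
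for every $Y$ for which it is true.
The same argument corrects and proves \cite[Theorem 0.3]{Mat12}.

\begin{theorem} \label{thm:crys}
If $K$ has mixed characteristic $(0,p)$, then Theorem~\ref{thm:main} also holds when
its cohomological hypothesis is replaced by the hypothesis that
$H^2_\et(Y_{\overline K},\bQ_p)$ is crystalline.
\end{theorem}

The argument of \cite{Mat12} passes from $Y$ to a Kummer surface, applies Ito's
theorem, constructs an elliptic fibration on the resulting model, and returns to
$Y$ by dividing by an involution. That involution need not extend to the model
(Remark~\ref{rem:gap}). In characteristic $0$, Matsumoto \cite{Mat16} later showed
that tame symplectic actions extend to a suitable algebraic space model after a
finite extension, by means of flops and equivariant resolutions.
The criteria for general K3 surfaces \cite{Mat15,LM,CLL} rest on the semistable
minimal model program and the weight spectral sequence. They assume a form of
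potential semistable reduction, which is known if $p=0$ or if $p$ is large compared
with the degree of a polarization.

We use none of these results. The idea is that the equation of $Y$ contains two
cubics with the same linear term. Their Cardano radicals therefore form a
$2 \times 2$ matrix of rank one. Factoring this matrix into primitive vectors
produces two elliptic curves which are semistable by construction. The hypothesis
forces them to have good reduction, and then the Weierstrass equation of $Y$ is
itself a model with rational double points, which we resolve by hand.

Several ingredients are borrowed, although we include their proofs.
The normal form is due to Inose and Shioda \cite{Ino,Shi}. Its descent, by an argument
of Ito, and the ramified extension we use are as in \cite{Mat12}. Recovering $H^1$
from $H^2$ up to a quadratic twist is also Ito's idea \cite[Appendix]{Mat12}.
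Lemma~\ref{lem:pencil} is the known equation of Inose's pencil
\cite{Ino}, \cite[section 2.1]{KK}. The resolution of $A_n$ singularities in families
goes back to Atiyah and Brieskorn (see \cite{Art}), and blowing up sections of double
points appears in \cite[section 2]{Mat16}. K3 surfaces of Picard number one whose
good models are never schemes were found in \cite[section 5.2]{Mat15}.

Section~\ref{sec:prelim} collects standard facts.
Theorem~\ref{thm:main}~(a) is proved in section~\ref{sec:lproof}, and the $p$-adic
variant is treated in section~\ref{sec:pproof}.
The appendix (section~\ref{sec:schemes}) proves Theorem~\ref{thm:main}~(b) and
Theorem~\ref{thm:example}.

\section{Preliminaries} \label{sec:prelim}

We write $H^i(S)$ for $H^i_\et(S_{\overline K},\bQ_l)$. Unless stated otherwise, $l$
is any prime invertible in $K$. For Weierstrass models, Kodaira types and the
Shioda--Tate formula we refer to \cite{SS}.

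\subsection{K3 surfaces and elliptic surfaces}

\begin{lemma} \label{lem:curves}
Let $Y$ be a K3 surface over $K$. Every line bundle and every smooth rational curve
on $Y_{\overline K}$ is defined over the separable closure of $K$. If $I_K$ acts
trivially on $\Pic Y_{\overline K}$, each such curve is defined over a finite
unramified extension.
\end{lemma}

\begin{proof}
The Picard scheme is \'etale because $H^1(Y,\cO_Y)=0$, and a smooth rational curve
$\Gamma$ is the only member of its linear system because $\Gamma^2=-2$. This gives
the first assertion. It also shows that an element of $I_K$ fixing the class of
$\Gamma$ fixes $\Gamma$.
\end{proof}

Let $\pi \colon S \to \bP^1$ be a relatively minimal elliptic surface with a section
over $K$. Let $N(S) \subset H^2(S)$ be the span of the section and the components of
the geometric fibers (with the Tate twist $(-1)$). The cup product is nondegenerate
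on $N(S)$. We write $M(S)$ for its orthogonal complement, so that
$H^2(S) = M(S) \oplus N(S)$.

\begin{lemma} \label{lem:twist}
Let $\bP^1 \to \bP^1$ be a double covering. Let $S'$ and $S''$ be the relatively
minimal models of the corresponding base change and quadratic twist of $S$, and let
$\tau$ be the covering involution of $S'$. Then $M(S'') \cong M(S')^{\tau=-1}$ as
Galois modules.
\end{lemma}

\begin{proof}
Let $\cH$ be the first cohomology of the generic fiber of $\pi$, viewed as a sheaf on
the generic point, and let $j$ be the inclusion of this point. Then
$R^1\pi_*\bQ_l = j_*\cH$ by the local invariant cycle theorem for curves.
The Leray spectral sequence identifies $H^1(\bP^1_{\overline K}, j_*\cH)$ with the
space of classes orthogonal to all fiber components, modulo the class of a fiber.
This is $M(S)$. The direct image of the corresponding sheaf for $S'$ is
$j_*\cH \oplus j_*(\cH \otimes \varepsilon)$, where $\varepsilon$ is the character of
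the covering. The second summand is the $(-1)$-eigenspace of $\tau$, and it is the
sheaf attached to $S''$.
\end{proof}

\begin{lemma} \label{lem:pencil}
For $i=1,2$, let $g_i(x) = x^3 - 3\alpha_i x + 2\beta_i \in K[x]$ have a root $e_i$
in $K$, and assume $d_i = \beta_i^2 - \alpha_i^3 \neq 0$. Then the curve
$u\,g_1(x_1) = g_2(x_2)$ over $K(u)$ is birational to the elliptic curve
\begin{equation} \label{eq:pencil}
 3u\,y^2 = x^3 - 3\alpha_1\alpha_2 x + 2\beta_1\beta_2 - d_1 u - d_2 u^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We use the classical formula (see \cite{Cre}) by which the Jacobian of
$v^2 = a_0z^4 + a_1z^3 + a_2z^2 + a_3z + a_4$ is $y^2 = x^3 - 27Ix - 27J$, where
\[
 I = 12a_0a_4 - 3a_1a_3 + a_2^2, \quad
 J = 72a_0a_2a_4 + 9a_1a_2a_3 - 27a_0a_3^2 - 27a_1^2a_4 - 2a_2^3,
\]
provided that $4I^3 \neq J^2$.
Write $g_i(e_i+h) = h(h^2 + m_ih + n_i)$ and $\delta_i = m_i^2 - 4n_i$.
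Since $m_i = 3e_i$ and $n_i = 3e_i^2 - 3\alpha_i$, we have
\[
 m_i^2 - 3n_i = 9\alpha_i, \qquad m_i(2m_i^2 - 9n_i) = 54\beta_i, \qquad
 \delta_i n_i^2 = -108 d_i .
\]
Put $x_1 = e_1+h$ and $x_2 = e_2+zh$, and divide the equation of the curve by $h$.
The result is quadratic in $h$. Taking its discriminant turns the curve into
\[
 v^2 = \delta_2 z^4 + 4un_1z^3 - 2um_1m_2z^2 + 4un_2z + \delta_1u^2 .
\]
Here
\begin{align*}
 I &= 16u^2 \textstyle\prod_i (m_i^2 - 3n_i) = 6^4\alpha_1\alpha_2u^2, \\
 J &= -432(\delta_1n_1^2u^4 + \delta_2n_2^2u^2)
      - 32u^3 \textstyle\prod_i m_i(2m_i^2 - 9n_i) \\
   &= 6^6u^3(d_1u - 2\beta_1\beta_2 + d_2u^{-1}).
\end{align*}
Degrees in $u$ show that $4I^3 \neq J^2$. The curve has the smooth rational point
$(e_1,e_2)$, so it is birational to its Jacobian. Replacing $(x,y)$ by
$(6^2 \cdot 3ux,\ 6^3 \cdot 9u^2y)$ gives \eqref{eq:pencil}.
\end{proof}

\subsection{The known criterion for elliptic curves}

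The only reduction criterion we need is the following consequence of smooth base
change and Tate's uniformization \cite[Chapter V]{Sil}.

\begin{theorem} \label{thm:elliptic}
Let $l \neq p$, and let $E/K$ be an elliptic curve with good or multiplicative
reduction. Then $I_K$ acts unipotently on $H^1(E)$, and the action is trivial exactly
when the reduction is good.
\end{theorem}

\section{Proof of the $l$-adic result} \label{sec:lproof}

We prove Theorem~\ref{thm:main}~(a), replacing $K$ by finite unramified extensions
without changing the notation. There are four steps:
\begin{enumerate}
\item write down an equation of $Y$ and split a sextic polynomial;
\item obtain two semistable elliptic curves from its roots;
\item use the cohomology of $Y$ to make the equation integral;
\item resolve the double points of the Weierstrass model.
\end{enumerate}

\medskip

Step (1).
The group $\Pic Y_{\overline K}$ embeds in $H^2(Y)(1)$, so $I_K$ acts trivially on it.
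By Lemma~\ref{lem:curves} we may assume that the section and the two fibers of type
$\rII^*$ are defined over $K$. The difference of these fibers is then the divisor of
a function $t \in K(Y)$, which defines the fibration over $K$.
As $Y$ is a K3 surface, its minimal Weierstrass equation is $y^2 = x^3 + P(t)x + Q(t)$
with $\deg P \leq 8$ and $\deg Q \leq 12$.
Type $\rII^*$ at $0$ means that $P$ and $Q$ vanish there to order $\geq 4$ and exactly
$5$ respectively. At $\infty$ it means that $\deg P \leq 4$ and $\deg Q = 7$.
After division by $t^6$ the generic fiber is therefore
\[
 y^2 = f(x) + b_+t + b_-t^{-1}, \qquad f(x) = x^3 + ax + b, \quad b_+b_- \neq 0 .
\]

The splitting field of the sextic $f^2 - 4b_+b_-$ is obtained by adjoining
$c = \sqrt{b_+b_-}$ and splitting the two cubics $f \pm 2c$. Its degree divides $72$,
so it is separable and tame, and its inertia group is cyclic. A generator permutes at
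most six roots, so its order is at most $6$, and this order is not $5$.
Hence the ramification index is $1$, $2$, $3$, $4$ or $6$.

We replace $K$ by this field. All further extensions will be unramified.
After rescaling $t$ the equation is
\begin{equation} \label{eq:Y}
 y^2 = f(x) + c\,(t + t^{-1}),
\end{equation}
and both $f+2c$ and $f-2c$ split over $K$. For $t = \pm z^2$ it reads
\begin{equation} \label{eq:local}
 y^2 \mp c\,(z - z^{-1})^2 = f(x) \pm 2c .
\end{equation}

\medskip

Step (2).
Adjoin a primitive cube root of unity $\omega$. Any three elements of $K$ with sum
zero can be written as $A+B$, $\omega A + \omega^2B$, $\omega^2A + \omega B$ with
$A,B \in K$. This gives Cardano's form of our two cubics:
\[
 f + 2c = x^3 - 3ABx + A^3 + B^3, \qquad f - 2c = x^3 - 3CDx + C^3 + D^3,
\]
with $A,B,C,D \in K$. The linear terms give $AB = CD$, and $c \neq 0$. Hence the
following matrix has rank one, and we can write
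\[
 \begin{pmatrix} A & C \\ D & B \end{pmatrix}
 = \lambda \begin{pmatrix} r_1 \\ s_1 \end{pmatrix}
   \begin{pmatrix} r_2 & s_2 \end{pmatrix},
\]
where $\lambda \in K^\times$ and each $(r_i,s_i) \in \cO_K^2$ has nonzero reduction.
Put
\[
 \alpha_i = r_is_i, \qquad \beta_i = \tfrac12(r_i^3 + s_i^3), \qquad
 \gamma_i = \tfrac12(r_i^3 - s_i^3),
\]
so that $\beta_i^2 - \alpha_i^3 = \gamma_i^2$. Comparison of coefficients gives
\begin{equation} \label{eq:abc}
 a = -3\lambda^2\alpha_1\alpha_2, \qquad b = 2\lambda^3\beta_1\beta_2, \qquad
 c = \lambda^3\gamma_1\gamma_2 .
\end{equation}
The cubic $g_i = x^3 - 3\alpha_ix + 2\beta_i$ has the root $-r_i-s_i$ and the
discriminant $-108\gamma_i^2 \neq 0$. Its reduction is not $x^3$, since
$(r_i,s_i)$ has nonzero reduction. So the elliptic curve
\[
 E_i \colon\ y_i^2 = g_i(x_i)
\]
has good reduction if $\gamma_i$ is a unit, and multiplicative reduction otherwise.

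\medskip

Step (3).
Let $\chi$ be the character of $K(\sqrt{3\lambda})/K$, and put
$V = H^1(E_1) \otimes H^1(E_2) \otimes \chi$.

\begin{proposition} \label{prop:V}
We have $M(Y) \neq 0$ and $V \cong M(Y) \oplus V_0$, where the Galois action on
$V_0(1)$ has finite image. This holds for every prime $l$ invertible in $K$.
\end{proposition}

\begin{proof}
Over $t \neq 0,\infty$, the singular points of the surface \eqref{eq:Y} are the points
$(x,y,t) = (e,0,\pm1)$ with $e$ a root of $f \pm 2c$ of multiplicity $m \geq 2$.
By \eqref{eq:local} such a point has type $A_{m-1}$. The two cubics have no common
root and have the same derivative, so $\sum (m-1) \leq \deg f' = 2$.
Therefore $\dim N(Y) \leq 2 + 8 + 8 + 2 < 22$, and $M(Y) \neq 0$.

Let $E_2'$ be the twist $y_2^2 = 3\lambda g_2(x_2)$, and let
$X = \Km(E_1 \times E_2')$. The function field of $X$ is $K(x_1,x_2,w)$, where
\[
 w = y_2/y_1, \qquad w^2 = 3\lambda u, \qquad u = g_2(x_2)/g_1(x_1).
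\]
So $X$ is the minimal model of the base change of the pencil of
Lemma~\ref{lem:pencil} by $w^2 = 3\lambda u$.
On the other hand, substitute $t = -\gamma_1u/\gamma_2$ in \eqref{eq:Y} and replace
$(x,y)$ by $(\lambda x,\lambda^2y)$. By \eqref{eq:abc} the result is
\[
 \lambda y^2 = x^3 - 3\alpha_1\alpha_2x + 2\beta_1\beta_2
   - \gamma_1^2u - \gamma_2^2u^{-1},
\]
which is the twist of \eqref{eq:pencil} by $3\lambda u$.
Lemma~\ref{lem:twist} now gives $M(Y) \cong M(X)^{\tau=-1}$, where $\tau$ changes the
sign of $w$.

The involution $\tau$ is induced by $(1,-1)$ on $E_1 \times E_2'$. The space $H^2(X)$
is the direct sum of $V$, $H^2(E_1)$, $H^2(E_2')$ and the classes of the sixteen
exceptional curves. Here $\tau$ acts by $-1$ on $V$ and trivially on the rest. Thus
$V = M(X)^{\tau=-1} \oplus N(X)^{\tau=-1}$, and we take the last summand as $V_0$.
\end{proof}

Now let $l \neq p$ be as in the theorem, and let $\sigma \in I_K$.
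By Theorem~\ref{thm:elliptic}, $\sigma$ acts on $H^1(E_i)$ by a unipotent operator
$\sigma_i$, so all its eigenvalues on $V$ equal $\chi(\sigma)$.
It acts trivially on $M(Y) \neq 0$, whence $\chi(\sigma) = 1$.
Its action $\sigma_1 \otimes \sigma_2$ on $V$ is then unipotent, and has finite order
by Proposition~\ref{prop:V}. So this action is trivial, and $\sigma_1 = \sigma_2 = 1$.

We conclude that $\gamma_1$ and $\gamma_2$ are units and that $\lambda$ has even
valuation. Write $\lambda$ as a unit times $\mu^2$, and replace $(x,y)$ by
$(\mu^2x,\mu^3y)$ in \eqref{eq:Y}. By \eqref{eq:abc} we now have
\begin{equation} \label{eq:integral}
 a, b \in \cO_K, \qquad c \in \cO_K^\times .
\end{equation}

\medskip

Step (4).
Adjoin square roots of the units $c$ and $-c$. Consider the projective Weierstrass
family over $\bP^1_{\cO_K}$ given by
\[
 y^2 = x^3 + at^4x + t^5(c + bt + ct^2)
\]
and by the same equation in $t^{-1}$ near $\infty$. By \eqref{eq:integral}, its fibers
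over $K$ and $k$ both have points of type $E_8$ above $t = 0,\infty$. All other
points where the family is not smooth over $\cO_K$ lie above $t = \pm1$.

\emph{Above $t = 0,\infty$.}
An $E_8$ point is resolved by exactly eight blow-ups of double points, taken in any
order: the successive types are $E_8 \to E_7 \to D_6 \to D_4 + A_1$ and
$D_4 \to 3A_1$ \cite[\S 24]{Lip}. We perform them over $\cO_K$.
At each stage choose a singular point of the generic fiber above $t=0$. It is
$K$-rational, being the image of a component of the $\rII^*$ fiber of $Y$. (These
components are defined over $K$ by Lemma~\ref{lem:curves}, since their dual graph has
no symmetry.) Its closure is a section, which meets the special fiber in a singular
point. Blow up this section.
Locally the family is a hypersurface in a smooth $\cO_K$-scheme, and it has
multiplicity two along the section in both fibers. Its strict transform is thus
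obtained, in the family and in each fiber, by dividing the equation by the square of
the exceptional coordinate. So each fiber is blown up at a double point, and after
eight steps both are smooth above $t=0$. Do the same at $\infty$, and call the
resulting flat projective $\cO_K$-scheme $\cW$.

\emph{Above $t = \pm1$.}
By the symmetry $(t,c) \mapsto (-t,-c)$ it is enough to treat $t=1$. The map
\[
 \Delta = \Spec \cO_K\Bigl[z, \frac{1}{z(z+1)(z^2+1)}\Bigr]
 \longrightarrow \bP^1_{\cO_K}, \qquad t = z^2,
\]
is \'etale, avoids $t = 0,-1,\infty$, and is an isomorphism over the section $t=1$.
The function $z - z^{-1}$ is an \'etale coordinate on $\Delta$. By \eqref{eq:local},
the functions $x$ and $\xi,\eta = y \pm \sqrt c\,(z - z^{-1})$ therefore define an
\'etale map from the complement of the zero section in
$\cW_\Delta = \cW \times_{\bP^1} \Delta$ to
\[
 T \colon\ \xi\eta = (x - \theta_1)(x - \theta_2)(x - \theta_3),
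\]
where $\theta_1,\theta_2,\theta_3 \in \cO_K$ are the roots of $f+2c$.
Blow up the ideal $(\xi, x-\theta_1)$ on $T$. One chart is $\bA^2_{\cO_K}$, and the
other is $\xi'\eta = (x-\theta_2)(x-\theta_3)$ with $\xi' = \xi/(x-\theta_1)$.
Blowing up $(\xi', x-\theta_2)$ replaces the latter by two copies of $\bA^2_{\cO_K}$.
The result is smooth over $\cO_K$ and is isomorphic to $T$ away from $\xi=\eta=0$.
On each fiber these charts are the usual minimal resolution of the $A_n$ points.

Pulling back, we get a proper modification of $\cW_\Delta$ which is smooth over
$\cO_K$ and is an isomorphism away from $t=1$. It glues with the unmodified part of
$\cW$ over $t \neq 1$. Indeed, $\Delta \times_{\bP^1} \Delta$ is the disjoint union of
the diagonal and a piece lying over $t \neq 1$, so the identity maps provide an
\'etale descent datum, and such data are effective for algebraic spaces \cite{Stacks}.

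After doing the same at $t=-1$ we obtain an algebraic space $\cY \to \cW$. It is
proper over $\cW$ and smooth over $\cO_K$, as both properties are \'etale local on
$\cW$. Its generic fiber is the minimal resolution of the Weierstrass model, which is
$Y$. This proves Theorem~\ref{thm:main}~(a). \qed

\begin{remark}
If neither $f+2c$ nor $f-2c$ acquires a multiple root over $k$, then $\cY = \cW$ is a
projective scheme. In all cases, Theorem~\ref{thm:main}~(a) verifies the semistability
assumption of \cite{LM,CLL}. Their theorems then show that a good model already
exists over an unramified extension of the original field.
\end{remark}

\section{$p$-adic criterion} \label{sec:pproof}

We prove Theorem~\ref{thm:crys}, using the following standard facts (see \cite{Fon}).
Semistable representations are closed under subquotients, duals and tensor products.
A semistable representation is unramified if its inertia image is finite, and it is
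potentially crystalline if and only if its monodromy operator vanishes.
For an elliptic curve with good or multiplicative reduction, $H^1$ is semistable, and
its monodromy operator vanishes exactly in the good case.

Take $l = p$. The cohomological hypothesis entered section~\ref{sec:lproof} twice.
In Step (1) we needed $I_K$ to act trivially on $\Pic Y_{\overline K}$. This holds
because $\Pic Y_{\overline K} \otimes \bQ_p \subset H^2(Y)(1)$ is crystalline with
finite image.

In Step (3) we needed $\chi$ to be unramified and the $E_i$ to have good reduction.
By Proposition~\ref{prop:V}, $M(Y) \otimes \chi$ is a summand of
$H^1(E_1) \otimes H^1(E_2)$, and so is semistable. Since $M(Y)$ is crystalline and
nonzero, $\chi \subset M(Y)^\vee \otimes M(Y) \otimes \chi$ is semistable, hence
unramified. Moreover $V = M(Y) \oplus V_0$ is potentially crystalline. So the nilpotent
monodromy operators $\nu_i$ of $H^1(E_i)$ satisfy
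$\nu_1 \otimes 1 + 1 \otimes \nu_2 = 0$, and both vanish.

This gives (a). The proof of (b) below uses only the model $\cY$ and the triviality of
the action of $I_K$ on $\Pic Y_{\overline K}$, so it applies here too. \qed

\section{Appendix: Good models which are schemes} \label{sec:schemes}

We keep the field $K$ and the models $\cY \to \cW$ of Step (4). Their construction
commutes with finite extensions of $K$. Let $\cY^\circ \subset \cY$ be the union of $Y$
and the smooth locus of $\cW$. It is a scheme, and its complement has codimension at
least two. The first lemma is a variant of a theorem of Matsusaka and Mumford
\cite{MM}.

\begin{lemma} \label{lem:codim}
Let $L/K$ be finite, and let $\cZ$ be a good model of $Y_L$ which is a scheme. The
identity of $Y_L$ extends to an isomorphism between open subschemes of
$\cY^\circ_{\cO_L}$ and $\cZ$ whose complements have codimension at least two.
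\end{lemma}

\begin{proof}
We may assume $L=K$. The special fibers of $\cY$ and $\cZ$ are smooth and connected,
hence are prime principal divisors. So both sheaves of relative $2$-forms are trivial.
Their generators satisfy $\omega_\cZ = \kappa\,\omega_\cY$ on $Y$ for some
$\kappa \in K^\times$. By the valuative criterion, which needs no field extension for
separated algebraic spaces \cite{Stacks}, the birational map is defined at the generic
point of the special fiber in both directions. Pulling back forms shows that $\kappa$
and $\kappa^{-1}$ are integral. Thus $\cY^\circ \dashrightarrow \cZ$ is \'etale where
it is defined. Being birational, it is an open immersion there. Its domain and image
contain the generic fibers and meet the special fibers.
\end{proof}

In particular, corresponding line bundles on the two schemes have the same sections.
We also recall that the complement of a nonempty affine open subset of a regular
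integral separated scheme is the support of an effective Cartier divisor.

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (b)}]
By hypothesis and base change, there are $L$ and $\cZ$ as in Lemma~\ref{lem:codim}.
We descend $\cZ$ to an unramified extension of $K$.
The group $I_K$ acts trivially on the finitely generated group $\Pic Y_{\overline K}$,
and $Y$ has a rational point on the zero section. So, after an unramified extension of
$K$ and the corresponding enlargement of $L$, we have $\Pic Y = \Pic Y_{\overline K}$.
After another one, $L/K$ is totally ramified, say of degree $n$.
Now $\Pic\cZ = \Pic Y_L = \Pic Y = \Pic\cY^\circ$.

Let $U \subset \cZ$ be a nonempty affine open subset. It is the nonvanishing locus
$\cZ_\varphi$ of a section $\varphi$ of a line bundle, which corresponds to a line
bundle $\cL$ on $\cY^\circ$. Put $R = \bigoplus_{m \geq 0} H^0(\cY^\circ,\cL^m)$.
By Lemma~\ref{lem:codim} and flat base change, the section ring on $\cZ$ is
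$R \otimes_{\cO_K} \cO_L$. Let $\psi \in R_n$ be the norm of $\varphi$, that is, the
determinant of multiplication by $\varphi$ on this free $R$-module.
Then $\varphi$ divides $\psi$ by the Cayley--Hamilton theorem. Also $\psi = \varphi^n$
on the special fiber: in the basis of powers of a uniformizer of $L$, the matrix of
$\varphi$ becomes triangular over $R \otimes k$. Hence $\cZ_\psi$ is a principal open
subset of $U$ with the same special fiber as $U$.

As $\cZ$ is proper, it is therefore covered by finitely many affine sets
$\cZ_{\psi_i}$, where the $\psi_i$ are sections of line bundles on $\cY^\circ$. Put
\[
 U_i = \Spec H^0(\cY^\circ_{\psi_i},\cO), \qquad
 U_{ij} = \Spec H^0(\cY^\circ_{\psi_i\psi_j},\cO).
\]
The base change of $U_{ij} \to U_i$ to $\cO_L$ is the inclusion
$\cZ_{\psi_i\psi_j} \subset \cZ_{\psi_i}$. By faithfully flat descent these maps are
open immersions, and they glue the $U_i$ to a smooth proper $\cO_K$-scheme whose base
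change is $\cZ$. Its generic fiber is glued from the affine sets $Y_{\psi_i}$, and so
is $Y$.
\end{proof}

We turn to the obstruction.

\begin{proposition} \label{prop:obstruction}
Suppose that $Y_{\overline K}$ has Picard number $18$. If $Y_L$ has a good model $\cZ$
which is a scheme for some finite extension $L/K$, then $\cW$ is smooth over $\cO_K$.
\end{proposition}

\begin{proof}
We may assume $L=K$. The zero section and the components of the two $\rII^*$ fibers
span a unimodular lattice $\Lambda$ of rank $18$. Hence
$\Pic Y_{\overline K} = \Lambda$, there are no other reducible fibers, and $\cW_K = Y$.
The scheme $\cW$ is normal, its special fiber is integral, and the closures of these
nineteen curves lie in its smooth locus. So every Weil divisor on $\cW$ is Cartier,
and $\Pic\cW = \Lambda$.

We first show that a class $H \in \Lambda$ which is ample on $Y$ is ample on $\cW$.
Let $Y_0$ be the K3 surface resolving $\cW_{\overline k}$. Restriction embeds $\Lambda$
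isometrically in $\Pic Y_0$. By unimodularity
$\Pic Y_0 = \Lambda \oplus \Lambda^\perp$, and $\Lambda^\perp$ is negative definite by
the Hodge index theorem. Let $\Gamma \subset Y_0$ be the strict transform of an
integral curve on $\cW_{\overline k}$, and let $m$ be its component in $\Lambda$. Then
$m^2 \geq \Gamma^2 \geq -2$. Choose $H_0 \in \Lambda$ ample on the projective scheme
$\cW$. Since $H_0 \cdot m = H_0 \cdot \Gamma > 0$, Riemann--Roch shows that $m$ is
effective and nonzero on $Y_{\overline K}$. Therefore $H \cdot \Gamma = H \cdot m > 0$.
As also $H^2>0$, the Nakai--Moishezon criterion shows that $H$ is ample on $\cW_k$,
and hence on $\cW$.

Now let $U \subset \cZ$ be an affine open subset meeting the special fiber.
Goodman's theorem says that the complement of a nonempty affine open subset of a smooth
projective surface over an algebraically closed field is the support of an effective
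ample divisor \cite{Goo}, \cite[Theorem II.4.2]{Har}. Summing over conjugates and
taking a multiple, we obtain an effective ample divisor $H$ on $Y$ with support
$Y \setminus U_K$. The divisor $\cZ \setminus U$ has no vertical component, so it is
the closure of this support. Let $U' \subset \cW$ be the complement of the closure of
$H$ in $\cW$. It is affine by the previous paragraph. By Lemma~\ref{lem:codim}, the
normal affine schemes $U$ and $U'$ agree outside subsets of codimension at least two.
So they have the same ring of functions, and $U \cong U'$.

Such sets $U$ cover $\cZ$, and these isomorphisms all extend the identity of $Y$. They
glue to a morphism $\cZ \to \cW$ which is a local isomorphism. It is proper and
dominant, hence surjective, and $\cW$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The equation is \eqref{eq:Y} with $a = 0$, $b = (1+p^3)/2$ and $c = (1-p^3)/4$. So $Y$
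is a K3 surface with two fibers of type $\rII^*$, and \eqref{eq:integral} holds.
We work over the unramified extension $K = \bQ_p(\omega,\sqrt c,\sqrt{-c})$. We have
\[
 f + 2c = x^3 + 1, \qquad f - 2c = x^3 + p^3 .
\]
In Step (2) we can take $\lambda = 1$, $(r_1,s_1) = (1,0)$ and $(r_2,s_2) = (1,p)$.
This gives
\[
 E_1 \colon\ y^2 = x^3 + 1, \qquad E_2 \colon\ y^2 = x^3 - 3px + 1 + p^3 .
\]
Both curves have good reduction, so $M(Y)$ is unramified for all $l \neq p$ by
Proposition~\ref{prop:V}. The cubics $f \pm 2c$ are separable over $K$, so the only
reducible fibers are those of type $\rII^*$, and $N(Y)$ is spanned by curves defined
over $K$. Thus $H^2(Y)$ is unramified.

The curve $E_1$ has complex multiplication. The curve $E_2$ does not, because
$j(E_2) = -6912\,p^3/(p^3-1)^2$ is not an integer: $(p^3-1)^2$ is prime to $p$ and
larger than $6912$. So they are not isogenous over $\overline K$.
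In the notation of the proof of Proposition~\ref{prop:V}, the geometric Mordell--Weil
group of $Y$, tensored with $\bQ$, is the $(-1)$-eigenspace of $\tau$ in that of $X$.
It is therefore a quotient of
\[
 (\NS X_{\overline K} \otimes \bQ)^{\tau=-1}
 \cong \Hom_{\overline K}(E_1,E_2) \otimes \bQ = 0 .
\]
By the Shioda--Tate formula $Y_{\overline K}$ has Picard number $18$
(compare \cite[section 2.1]{KK}).

Finally, $\cW_k$ contains the affine surface $y^2 = x^3 + (t+1)^2/(4t)$, which is
singular at $(x,y,t) = (0,0,-1)$. Proposition~\ref{prop:obstruction} completes the
proof.
\end{proof}

\begin{remark} \label{rem:gap}
The example shows which step of \cite{Mat12} fails. Step (4) of that paper requires the
fiberwise inversion of Inose's pencil on the Kummer surface $X$ to extend to its smooth
model $\cX$. In our example the pencil on $X$ has only two reducible fibers, both of
type $\rIV^*$. On $\cX_{\overline k}$ it acquires two more, of type $\rIV$, above
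$t=-1$. Let $\Gamma$ be a component of one of these which misses the zero section.
Under smooth base change its class lies in $M(X)$, where the inversion acts by $-1$.
An extension of the inversion would send the effective class $[\Gamma]$ to
$-[\Gamma]$, which is impossible.
\end{remark}

\end{document}
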